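\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{Example}[theo]{Example}

\title[A resolvent criterion on the quantum disk]{Derivations and Spectral Triples on the Quantum Disk:\\ A Resolvent Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
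We give a necessary and sufficient condition for a derivation on the quantum disk to have a minimal implementation with compact parametrices in a representation of infinite multiplicity. No symmetry is assumed, and under a mild regularity hypothesis the same condition governs all boundary conditions. We deduce a no-go theorem for covariant derivations of every nonzero degree, and determine which vector fields on the boundary circle can occur.
\end{abstract}

\maketitle

\section{Introduction}

Unbounded derivations are the vector fields of noncommutative geometry, and spectral triples are its elliptic operators of first order \cite{Connes}. One may try to pass from the former to the latter by writing a derivation $d\colon\cA\to A$ as the commutator with a closed operator $D$ in a representation of $A$, and forming
\[
\mathcal D=\begin{bmatrix}0&D\\ D^*&0\end{bmatrix}.
\]
The commutators of $\mathcal D$ with $\cA$ are then bounded. What remains to be decided is whether $D$ has \emph{compact parametrices}, that is, whether $(I+D^*D)^{-1/2}$ and $(I+DD^*)^{-1/2}$ are compact.

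Klimek, McBride, Rathnayake, Sakai and Wang \cite{KMRSW} studied this question for the quantum disk, the $C^*$-algebra $A$ of the unilateral shift $U$. Their main result \cite[Theorem 7.4]{KMRSW} concerns the covariant derivations $[U\beta(\K),\,\cdot\,]$ with $\beta_\infty=\lim(\beta(k+1)-\beta(k))\neq0$. In the GNS space of a faithful normal invariant state, no covariant implementation of such a derivation has compact parametrices on any domain between the minimal and the maximal one. The quantum annulus is treated in \cite{KMR}. Compact parametrices were obtained in \cite{KMP1} for operators between two different GNS spaces, but these do not give spectral triples over $A$, see \cite{KMP2,KMS}. A topological explanation was found in \cite{KMP2}, see also \cite[Section 1]{KMS}: a spectral triple over $A$ pairs trivially with a minimal projection, whereas covariant implementations of covariant derivations do not.

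In this paper we consider arbitrary derivations on the polynomial subalgebra $\cA$, and arbitrary implementations. Every derivation is the commutator with a matrix, whose closure in $\ell^2(\N)$ we call $B$. Our main result, Theorem~\ref{main}, says that $d$ has a minimal implementation with compact parametrices, in some representation of infinite multiplicity, if and only if
\begin{equation}\label{crit}
B\ \text{has compact resolvent}\qquad\text{and}\qquad \inf_{\lambda\notin\sigma(B)}\|(B-\lambda)^{-1}\|=0 .
\end{equation}
If $d$ is \emph{complete} (Definition~\ref{defcomplete}), the same criterion holds for all boundary conditions, and it applies to non-normal representations too. All polynomial, smooth and covariant derivations are complete. In particular the no-go theorem holds for every $\beta$, every nonzero degree of covariance, every faithful state and every implementation, covariant or not. It also holds between two different representations with a bounded intertwiner.

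We then express the criterion through the vector field $f(x)\frac1i\frac d{dx}$ which $d$ induces on the boundary circle. A continuous function $f$ comes from a complete derivation satisfying \eqref{crit} exactly when it is a uniform limit of functions that omit a closed ray from the origin (Theorem~\ref{symbols}). For $f$ without zeros, the threshold is an oscillation of $2\pi$ in $\arg f$. For instance, a complete derivation with $f=e^{is\cos x}$ satisfies \eqref{crit} for $0\le s<\pi$ and fails it for $s>\pi$, although the winding number of $f$ is always zero. Finally, we show by an example that completeness cannot be dropped from the statement about all boundary conditions. We do not classify the non-minimal implementations of incomplete derivations.

Section~\ref{s2} gives two commutative examples as motivation, and Section~\ref{s3} fixes notation. Derivations are described in Section~\ref{s4} and their implementations in Section~\ref{s5}. Section~\ref{s6} contains the criterion and the no-go theorem, and Section~\ref{s7} deals with boundary vector fields. The operator theory we need is collected in Appendix~\ref{app}.

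\section{Commutative examples}\label{s2}

\begin{Example}\label{exdisk}
Let $\chi_n$ be uniformly bounded smooth functions with compact support in the open unit disk, tending to $1$ pointwise. Then $\|\bar\partial\chi_n\|_\infty\to\infty$. Indeed, a bounded subsequence of $\bar\partial\chi_n$ would tend to zero weakly, while $\int\bar z\,\bar\partial\chi_n=-\int\chi_n\to-\pi$. This leaves room for boundary conditions for $\bar\partial$. On the quantum disk, by contrast, covariant derivations do admit cutoffs with bounded derivatives.
\end{Example}

\begin{Example}\label{excircle}
Let $C(S^1)$ act on infinitely many copies of $L^2(S^1)$. The operator $\bigoplus_{k\ge1}\big(\frac1i\frac d{dx}-ik\big)$ implements $\frac1i\frac d{dx}$. Its inverse is compact, because the resolvent of $\frac1i\frac d{dx}$ at $ik$ is compact and has norm $1/k$. Condition \eqref{crit} is exactly what is needed to repeat this construction on the quantum disk.
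\end{Example}

\section{The quantum disk}\label{s3}

Let $\{E_k\}_{k\ge0}$ be the standard basis of $\ell^2=\ell^2(\N)$, let $c_{00}$ be its linear span, and set
\[
UE_k=E_{k+1},\qquad \K E_k=kE_k,\qquad N=\K+I,\qquad P_0=I-UU^*.
\]
Functions on $\N$ are identified with diagonal operators, and $\ell^2_\pm$ is the space of sequences $u$ with $N^{\pm1/2}u\in\ell^2$. We write $A=C^*(U)$, $\cA$ for the polynomials in $U,U^*$, and $\cA_0\subset\cA$ for the ideal of matrices with finitely many nonzero entries. Rotations act by $\rho_\theta(a)=e^{i\theta\K}ae^{-i\theta\K}$.

The kernel of the symbol map $q\colon A\to C(S^1)$, $q(U)=e^{ix}$, is the ideal $\cK$ of compact operators. The Toeplitz operator $T(f)=(\hat f(k-l))_{k,l\ge0}$ has symbol $f$ and norm $\|f\|_\infty$. If $q(a)$ has no zeros, then $a$ is Fredholm and its index is minus the winding number of $q(a)$. For $f\in C(S^1)$ put
\[
\delta(f)=\min\{|rf(x)+1-r| : 0\le r\le1,\ x\in S^1\}.
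\]
This is continuous in $f$, and it is positive exactly when $f$ omits $(-\infty,0]$.

\begin{lem}\label{calculus}
Let $a\in A$ and $\delta=\delta(q(a))>0$. There is $\varepsilon>0$ with the following property. If $h\colon\N\to[0,1]$ satisfies $|h(k)-h(k-1)|\le\varepsilon$ for all $k\geq0$, where $h(-1)=0$, then $hah+I-h^2$ has an inverse of norm at most $2/\delta$.
\end{lem}

\begin{proof}
Otherwise there are counterexamples $h_n$ with $\varepsilon=1/n$. Let $h$ be the class of $(h_n)$ in the $C^*$-algebra of bounded sequences of operators on $\ell^2$ modulo sequences tending to zero in norm. Then $h$ commutes with $A$ and $hP_0=0$, so $h\cK=0$. Hence $g\otimes c\mapsto g(h)c$ defines a unital $*$-homomorphism on $C([0,1],A)$ which vanishes on the ideal $C_0((0,1],\cK)$. Modulo this ideal, $X(r)=r^2a+1-r^2$ has the inverse $Y(r)=T\big(1/(r^2q(a)+1-r^2)\big)$, and $\|Y\|\le1/\delta$. So the class of $(h_nah_n+I-h_n^2)$ has an inverse of norm at most $1/\delta$. For large $n$ this contradicts the choice of $h_n$.
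\end{proof}

\section{Derivations on the quantum disk}\label{s4}

Covariant derivations are classified in \cite{KMRSW,KMRSW2}, smooth ones in \cite{KMP2}, and those of $\cA$ into itself in \cite{L}. The following description of all derivations is convenient for estimates. For a bounded operator $b$ on $\ell^2$ define the matrix
\[
\Phi(b)=\sum_{m\ge0}U^mb(U^*)^m .
\]
Its $k$-th row and column involve only $m\le k$ and have $\ell^2$-norm at most $(k+1)\|b\|$. Thus $\Phi(b)$ maps $c_{00}$ to $\ell^2$, and $\Phi(b)u$ is a well-defined sequence for every $u\in\ell^2$. The conjugate transpose of $\Phi(b)$ is $\Phi(b^*)$.

\begin{prop}\label{class}
The derivations $d\colon\cA\to A$ are exactly the maps given on $c_{00}$ by $d(a)=[\Phi(b),a]$ with $b\in A$. The matrix $\Phi(b)$ is unique up to an additive scalar.
\end{prop}

\begin{proof}
From $\Phi(b)=b+U\Phi(b)U^*$ we get $[\Phi(b),U]=bU$ and $[\Phi(b),U^*]=-U^*b$, so every $b\in A$ gives a derivation. Given $d$, put
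\begin{equation}\label{bdef}
b=d(U)U^*-Ud(U^*)P_0 .
\end{equation}
Then $bU=d(U)$, and $U^*b=-d(U^*)$ because $U^*d(U)=-d(U^*)U$. Finally, $bU=U^*b=0$ forces $b\in\C P_0$, and $\Phi(P_0)=I$.
\end{proof}

From now on $d=[\Phi(b),\,\cdot\,]$, and $B$ is the closure of $\Phi(b)|_{c_{00}}$ in $\ell^2$. The \emph{maximal operator} of $\Phi(b)$ has the domain $\{u\in\ell^2:\Phi(b)u\in\ell^2\}$. Note that $B^*$ is the maximal operator of $\Phi(b^*)$. We call $f=q(b)$ the \emph{symbol} of $d$; it satisfies $q(d(a))=f\cdot\frac1i\frac d{dx}q(a)$.

\begin{prop}\label{form}
For bounded $b$, the matrix $\Psi(b)=N^{-1/2}\Phi(b)N^{-1/2}$ is bounded and $\|\Psi(b)\|\le\|b\|$. If $b\in A$, then $\Psi(b)\in A$ and $q(\Psi(b))=q(b)$.
\end{prop}

\begin{proof}
We have $\sum_m\|(U^*)^mu\|^2=\|N^{1/2}u\|^2$, so the first claim follows from the Cauchy--Schwarz inequality. By continuity it suffices to check the second on a spanning set of $\cA$. There it follows from $\Phi(U^n)=U^nN$, $\Phi((U^*)^n)=N(U^*)^n$ and $\Phi(U^kP_0(U^*)^l)=U^k(U^*)^l$.
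\end{proof}

In particular $\Phi(b)$ maps $\ell^2_+$ continuously to $\ell^2_-$, and $d(a)=[\Phi(b),a]$ holds on $\ell^2_+$. The next notion is modelled on the approximate units which Mesland and Rennie \cite{MR} use to express metric completeness.

\begin{defin}\label{defcomplete}
A derivation $d$ is \emph{complete} if there are $\chi_n\in\cA_0$ with $\chi_n\to I$ strongly and $\sup_n\|d(\chi_n)\|<\infty$.
\end{defin}

\begin{prop}\label{lip}
If the matrices $[\K,d(U)]$ and $[\K,d(U^*)]$ are bounded, then $d$ is complete.
\end{prop}

\begin{proof}
By \eqref{bdef}, $b'=[\K,b]$ is bounded. Let $r_n=n(n+N)^{-1}$. Since $[\K,\Phi(b)]=\Phi(b')$, we have
\[
[\Phi(b),r_n]=n\,\frac{N^{1/2}}{n+N}\,\Psi(b')\,\frac{N^{1/2}}{n+N},
\]
which has norm at most $\|b'\|/4$. Take $\phi\in C_c^\infty(0,2)$ with $\phi(1)=1$ and write $\phi(r)=\int\hat\phi(s)e^{isr}ds$. Then $\chi_n=\phi(r_n)$ lies in $\cA_0$ and tends to $I$ strongly. The entrywise identity
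\[
[\Phi(b),\chi_n]=\int_\R\int_0^1 is\,\hat\phi(s)\,e^{istr_n}[\Phi(b),r_n]e^{is(1-t)r_n}\,dt\,ds
\]
bounds $d(\chi_n)$ uniformly in $n$.
\end{proof}

This applies whenever $d(U)$ and $d(U^*)$ are smooth for the rotation action, for example when $d(\cA)\subset\cA$. It also applies to \emph{$n$-covariant} derivations, those with $d\circ\rho_\theta=e^{-in\theta}\rho_\theta\circ d$, since then $[\K,d(U)]=(n+1)d(U)$ and $[\K,d(U^*)]=(n-1)d(U^*)$. The covariant derivations of \cite{KMRSW} are the case $n=1$.

\section{States and implementations of derivations}\label{s5}

\subsection{States and representations}
All representations are unital and act on separable Hilbert spaces. A representation $\pi$ of $A$ is the direct sum of a \emph{normal} part $a\mapsto a\otimes I$ on $\ell^2\otimes L$ and a part which vanishes on $\cK$. Its \emph{multiplicity} is $\dim L$, the rank of $\pi(P_0)$.

Let $(\pi_\tau,H_\tau,\Omega)$ be the GNS representation of a state $\tau$. If $\tau$ is faithful, the vectors $\pi_\tau(P_0(U^*)^k)\Omega$ are linearly independent, so the multiplicity is infinite. The faithful normal invariant states are $\tau_w(a)=\operatorname{tr}(w(\K)a)$ with $w(k)>0$ and $\sum w(k)=1$. For them
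\[
H_{\tau_w}=\ell^2\otimes\ell^2,\qquad \Omega=\sum_kw(k)^{1/2}E_k\otimes E_k .
\]

\subsection{Implementations}
Let $\pi_1,\pi_2$ be representations on $H_1,H_2$, and let $J\colon H_1\to H_2$ be a bounded intertwiner. When we speak of a single representation we take $J=I$.

\begin{defin}
A \emph{realization} of $d$ is a closed, densely defined operator $D$ from $H_1$ to $H_2$ such that, for all $a\in\cA_0$ and $x\in\dom D$,
\begin{equation}\label{impl}
\pi_1(a)x\in\dom D,\qquad D\pi_1(a)x-\pi_2(a)Dx=J\pi_1(d(a))x .
\end{equation}
It is a \emph{closed implementation} if \eqref{impl} holds for all $a\in\cA$. It is \emph{minimal} if $\pi_1,\pi_2$ are normal and $\pi_1(\cA_0)\dom D$ spans a core for $D$.
\end{defin}

Closed implementations are implementations in the sense of \cite[Section 2]{KMS} with a bounded intertwiner. Those with compact parametrices define even spectral triples over $\cA$ on $H_2\oplus H_1$.

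Realizations allow, in addition, boundary conditions which $\cA$ does not preserve, and they include all the operators in \cite[Theorem 7.4]{KMRSW}. To see this, let $D_0$ be a closable operator on $\pi_\tau(\cA)\Omega$ with $[D_0,\pi_\tau(a)]=\pi_\tau(d(a))$ for $a\in\cA$. We call it an \emph{implementation in $H_\tau$}. Let $D^{\max}$ be its closure and $D^{\min}$ the closure of its restriction to $\pi_\tau(\cA_0)\Omega$. For $a\in\cA_0$ the operator $\pi_\tau(a)$ is continuous in the graph norm of $D_0$ and maps $\pi_\tau(\cA)\Omega$ into $\pi_\tau(\cA_0)\Omega$. It therefore maps $\dom D^{\max}$ into $\dom D^{\min}$. So every closed $D$ with $D^{\min}\subset D\subset D^{\max}$ is a realization, and $D^{\min}$ is minimal when $\tau$ is normal.

Between normal representations on $H_i=\ell^2\otimes L_i$ every bounded intertwiner has the form $J=I\otimes W$.

\begin{prop}\label{structure}
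Let $D$ be a minimal realization of $d$. Then $D$ is a closed implementation, and there is a closed, densely defined operator $S$ from $L_1$ to $L_2$, with $\dom S=\{\xi:E_0\otimes\xi\in\dom D\}$, such that
\begin{align}
D(u\otimes\xi)&=Bu\otimes W\xi+u\otimes S\xi, && u\in\dom B,\ \xi\in\dom S,\label{tensor}\\
D^*(v\otimes\eta)&=B^*v\otimes W^*\eta+v\otimes S^*\eta, && v\in\dom B^*,\ \eta\in\dom S^*.\label{tensor*}
\end{align}
\end{prop}

\begin{proof}
The stated domain of $S$ is dense, since $E_0\otimes\dom S=\pi_1(P_0)\dom D$. Define $S$ by
\[
E_0\otimes S\xi=\pi_2(P_0)D(E_0\otimes\xi)-P_0BE_0\otimes W\xi .
\]
For $u\in c_{00}$, relation \eqref{impl} with $a=|u\rangle\langle E_0|$ and $x=E_0\otimes\xi$ gives \eqref{tensor}. The case $u=E_0$ shows that $S$ is closed, and \eqref{tensor} extends to $u\in\dom B$ because $D$ is closed.

The span of $\pi_1(\cA_0)\dom D$ is the algebraic tensor product of $c_{00}$ and $\dom S$. It is a core, so \eqref{tensor*} follows by testing against it. On this core \eqref{tensor} gives \eqref{impl} for every $a\in\cA$, and \eqref{impl} passes to the closure.
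\end{proof}

For complete derivations there are no boundary conditions to choose.

\begin{prop}\label{nobc}
Let $d$ be complete. Every realization of $d$ is the direct sum of a minimal realization between the normal parts of $\pi_1,\pi_2$ and an operator between their complements. Moreover, $B$ is the maximal operator of $\Phi(b)$, and $c_{00}$ is a core for $B^*$.
\end{prop}

\begin{proof}
Let $Q_i$ be the projection onto the normal part of $\pi_i$, so that $\pi_i(\chi_n)\to Q_i$ strongly. The operators $d(\chi_n)$ are compact, since each element of $\cA_0$ is a product of two such elements. They are uniformly bounded, and for $u,v\in c_{00}$,
\[
\langle v,d(\chi_n)u\rangle=\langle B^*v,\chi_nu\rangle-\langle v,\chi_nBu\rangle\to0 .
\]
Hence $\pi_1(d(\chi_n))\to0$ weakly. By \eqref{impl}, for $x\in\dom D$,
\[
\big(\pi_1(\chi_n)x,\ D\pi_1(\chi_n)x\big)\to(Q_1x,\ Q_2Dx)\quad\text{weakly}.
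\]
The weak and norm closures of a subspace agree, which proves the first claim. The maximal operator of $\Phi(b)$ is a realization in $\ell^2$. It is therefore minimal, and so it equals $B$. Taking adjoints gives the last claim.
\end{proof}

In particular $D^{\min}=D^{\max}$ in the setting of \cite[Theorem 7.4]{KMRSW}, unlike in Example~\ref{exdisk}.

\section{Compactness of parametrices}\label{s6}

\subsection{The criterion}
When we say that an operator has compact resolvent, we include the requirement that its resolvent set is not empty.

\begin{theo}\label{main}
For any derivation $d\colon\cA\to A$ the following are equivalent.
\begin{enumerate}
\item $B$ has compact resolvent and $\inf_{\lambda\notin\sigma(B)}\|(B-\lambda)^{-1}\|=0$.
\item For every faithful $\tau_w$ with $\sum k^2w(k)<\infty$, there is an implementation of $d$ in $H_{\tau_w}$ such that $D^{\min}=D^{\max}$ and this operator has a compact inverse.
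\item $d$ has a minimal realization with compact parametrices, for some $\pi_1,\pi_2,J$ with $\pi_1$ of infinite multiplicity.
\end{enumerate}
If $d$ is complete, they are also equivalent to:
\begin{enumerate}
\item[(4)] $d$ has a realization with compact parametrices, for some $\pi_1,\pi_2,J$ with $\pi_1$ of infinite multiplicity.
\end{enumerate}
\end{theo}

Sufficiency of (1) is the construction of Example~\ref{excircle}. For necessity we first show that the operator $S$ of Proposition~\ref{structure} has index zero. Complex analysis then gives large $\lambda$ at which neither $S+\lambda W$ nor its adjoint has a large lower bound. At those points the resolvent of $B$ must exist and be small. We carry this out in three lemmas.

\begin{lem}\label{suff}
Let $B'\supset B$ be a closed implementation of $d$ in $\ell^2$ which satisfies \eqref{crit} in place of $B$, and let $\sum k^2w(k)<\infty$. There are $\lambda_k\in\C$ such that $D=\bigoplus_k(B'-\lambda_k)$ is a closed implementation in $H_{\tau_w}=\bigoplus_k\ell^2\otimes E_k$ with compact inverse and with $\pi_{\tau_w}(\cA)\Omega\subset\dom D$.
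\end{lem}

\begin{proof}
For any $\lambda_k$ the direct sum is a closed implementation. Choose $\mu_j$ with $\|(B'-\mu_j)^{-1}\|\to0$, and then $0=k_0<k_1<\cdots$ with $|\mu_j|^2\sum_{k\ge k_j}w(k)\le2^{-j}$ for $j\ge1$. Put $\lambda_k=\mu_j$ for $k_j\le k<k_{j+1}$. Then $D^{-1}$ is a direct sum of compact operators with norms tending to zero, so it is compact. Since $\|BE_k\|\le(k+1)\|b\|$, the sum $\sum w(k)\|(B-\lambda_k)E_k\|^2$ is finite. Thus $\Omega\in\dom D$.
\end{proof}

The next lemma is the vanishing of the pairing with a minimal projection, observed in \cite{KMP2}. We give a direct proof.

\begin{lem}\label{index}
Let $D$ be a minimal realization with compact parametrices, and let $L_1\ne0$. Then $\dom B$ embeds compactly in $\ell^2$, the operator $S$ has compact parametrices, and $\ind S=0$.
\end{lem}

\begin{proof}
Fix a unit vector $\xi_0\in\dom S$. By Proposition~\ref{structure}, the isometries $u\mapsto u\otimes\xi_0$, $\xi\mapsto E_0\otimes\xi$ and $\eta\mapsto E_0\otimes\eta$ map $\dom B$, $\dom S$ and $\dom S^*$ into $\dom D$, $\dom D$ and $\dom D^*$, continuously in the graph norms. This gives the compactness statements.

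Define unitaries $V_i\colon L_i\oplus H_i\to H_i$ by $V_i(\xi,x)=E_0\otimes\xi+\pi_i(U)x$. As $\cA$ preserves $\dom D$, the operator $V_1$ maps $\dom S\oplus\dom D$ onto $\dom D$, and
\[
DV_1(\xi,x)=V_2(S\xi,Dx)+BE_0\otimes W\xi+J\pi_1(d(U))x .
\]
So $V_2^*DV_1$ is a bounded perturbation of $S\oplus D$, and $\ind D=\ind S+\ind D$.
\end{proof}

Write $\nu(X)=\inf\{\|Xx\|:x\in\dom X,\ \|x\|=1\}$.

\begin{lem}\label{nec}
If in addition $\dim L_1=\infty$, there are $\lambda_n\in\C$ with $\nu(B-\lambda_n)\to\infty$ and $\nu(B^*-\bar\lambda_n)\to\infty$.
\end{lem}

\begin{proof}
By Lemma~\ref{index} and Proposition~\ref{pencil}, there are $\lambda_n\to\infty$ and unit vectors $\xi_n,\eta_n$ such that the sequences $(S+\lambda_nW)\xi_n$ and $(S^*+\bar\lambda_nW^*)\eta_n$ are bounded. Suppose that, along a subsequence, there are unit vectors $u_n\in\dom B$ with $(B-\lambda_n)u_n$ bounded. For each $k$ the numbers
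\[
\lambda_n\langle E_k,u_n\rangle=\langle B^*E_k,u_n\rangle-\langle E_k,(B-\lambda_n)u_n\rangle
\]
are bounded, so $u_n\to0$ weakly. The unit vectors $u_n\otimes\xi_n$ then tend to zero weakly, while
\[
D(u_n\otimes\xi_n)=(B-\lambda_n)u_n\otimes W\xi_n+u_n\otimes(S+\lambda_nW)\xi_n
\]
is bounded. This contradicts the compact embedding of $\dom D$. The same argument with \eqref{tensor*} and $\eta_n$ proves the second limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1) and apply Lemma~\ref{suff} with $B'=B$. The space $\pi_{\tau_w}(\cA_0)\Omega$ is spanned by the vectors $E_l\otimes E_k$, so it is a core for $D$. Hence the restriction of $D$ to $\pi_{\tau_w}(\cA)\Omega$ satisfies (2). Clearly (2) implies (3), and (3) implies (4).

Assume (3). By Lemma~\ref{nec}, $B-\lambda_n$ is invertible for large $n$ and $\|(B-\lambda_n)^{-1}\|\to0$. The inverses are compact by Lemma~\ref{index}, so (1) holds. For complete $d$, Proposition~\ref{nobc} shows that (4) implies (3), since a direct summand of an operator with compact parametrices has compact parametrices.
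\end{proof}

\subsection{Covariant derivations}

\begin{cor}\label{nogo}
Let $d$ be $n$-covariant with $n\ne0$, and let $\pi_1$ have infinite multiplicity, for instance the GNS representation of any faithful state. Then no realization of $d$ has compact parametrices, for any $\pi_2$ and $J$.
\end{cor}

\begin{proof}
The derivation is complete, and \eqref{bdef} gives $\rho_\theta(b)=e^{in\theta}b$. So $B=U^n\beta(\K)$ if $n>0$, and $B=\beta(\K)(U^*)^{-n}$ if $n<0$, for some sequence $\beta$. If $B$ had compact resolvent, then $|\beta(k)|\to\infty$, and hence $\ind B=-n$. But an operator with compact resolvent has index zero. So condition (1) of Theorem~\ref{main} fails, and with it (4).
\end{proof}

The hypothesis on the multiplicity is sharp: if $|\beta(k)|\to\infty$ and $\dim L<\infty$, then $B\otimes I$ has compact parametrices in $\ell^2\otimes L$.

The corollary also applies in the setting of \cite{KMP1}, where $D\colon H_{\tau_w}\to H_{\tau_{w'}}$ and $J$ is the identity map on $\cA$. Suppose that $d\neq0$ and that the commutators \eqref{impl} are bounded. Choose $a$ and $l$ with $d(a)E_l\ne0$ and test on the elements $|E_l\rangle\langle E_k|$. This shows that $w'/w$ is bounded, so $J$ is bounded. Thus no choice of weights or implementation gives both bounded commutators and compact parametrices.

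\section{Boundary vector fields}\label{s7}

\subsection{Symbols of implementable derivations}
Let $\cG\subset C(S^1)$ be the open set of functions whose range omits some closed ray $\{t\omega:t\ge0\}$, $|\omega|=1$.

\begin{theo}\label{symbols}
\leavevmode
\begin{enumerate}
\item Every derivation with symbol in $\cG$, complete or not, has a closed implementation with compact inverse in $H_{\tau_w}$, with $\Omega$ in its domain, whenever $\sum k^2w(k)<\infty$.
\item A function $f\in C(S^1)$ is the symbol of a complete derivation satisfying the conditions of Theorem~\ref{main} if and only if $f\in\overline{\cG}$.
\end{enumerate}
\end{theo}

The first part is an analogue of Agmon's condition for a ray of minimal growth \cite{Agmon}. The proof takes four lemmas. We say that $Z\colon\ell^2_+\to\ell^2_-$ has \emph{order one and symbol $g$} if $Z=N^{1/2}aN^{1/2}$ with $a\in A$ and $q(a)=g$. By Proposition~\ref{form}, $\Phi(b)$ has order one and symbol $q(b)$. With $h_t=(N/(N+t))^{1/2}$, $t>0$, we have
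\begin{equation}\label{factor}
Z+t=(N+t)^{1/2}\big(h_tah_t+I-h_t^2\big)(N+t)^{1/2}.
\end{equation}

\begin{lem}\label{ray}
Let $Z$ have order one and symbol $g$, with $\delta=\delta(g)>0$. For all large $t$ and all $\lambda$ with $|\lambda+t|\le\delta t/4$, the map $Z-\lambda\colon\ell^2_+\to\ell^2_-$ is bijective. Its inverse restricts to a compact operator on $\ell^2$ of norm at most $4/(\delta t)$.
\end{lem}

\begin{proof}
The increments of $h_t^2$ are at most $1/t$, so those of $h_t$ are at most $t^{-1/2}$. By Lemma~\ref{calculus}, for large $t$ the middle factor in \eqref{factor} has an inverse of norm at most $2/\delta$. Passing from $Z+t$ to $Z-\lambda$ changes this factor by $(\lambda+t)(N+t)^{-1}$, of norm at most $\delta/4$. Hence $(Z-\lambda)^{-1}=(N+t)^{-1/2}Y(N+t)^{-1/2}$ with $\|Y\|\le4/\delta$.
\end{proof}

We say that $f$ \emph{crosses the negative axis} if $\im f$ takes both positive and negative values on some connected component of $\{\re f<0\}$. This is an open condition on $f$, and it implies $\delta(f)=0$.

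\begin{lem}\label{topology}
If $f$ does not cross the negative axis, there is a continuous path $(g_s)_{s\ge0}$ in $C(S^1)$ with $g_0=1$, $\delta(g_s)>0$ and $g_s\to f$ as $s\to\infty$. Moreover, $f\in\overline\cG$ if and only if $\omega f$ does not cross the negative axis for some $\omega$ with $|\omega|=1$.
\end{lem}

\begin{proof}
On each component of $\{\re f<0\}$ choose a sign $\sigma$ with $\sigma\im f\ge0$. For $0<\varepsilon\le1$ the function $f+\varepsilon+i\varepsilon\sigma\max(-\re f,0)$ is continuous and omits $(-\infty,0]$. Join $1$ to the function with $\varepsilon=1$ by a segment, and then let $\varepsilon\to0$. This gives the path and one implication.

Conversely, let $f_n\to f$ with $\delta(\omega_nf_n)>0$ and $|\omega_n|=1$. We may assume $\omega_n\to\omega$. As crossing is an open condition, $\omega f$ does not cross.
\end{proof}

Approximate eigenvectors of non-self-adjoint operators are usually obtained from wave packets, see \cite{DSZ,TC}. Our symbols are only continuous, and we use an index argument instead.

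\begin{lem}\label{cross}
Let $d$ be complete, with a symbol $f$ which crosses the negative axis. If $\lambda_n\notin\sigma(B)$, $|\lambda_n|\to\infty$ and $\lambda_n/|\lambda_n|\to-1$, then $\liminf\|(B-\lambda_n)^{-1}\|>0$.
\end{lem}

\begin{proof}
Choose a positively oriented closed arc $\Gamma=[x_0,x_1]$ on which $\re f<0$, such that $\im f$ has opposite signs at the endpoints. We use completeness only through the fact that both $B$ and $B^*$ are maximal operators. Replacing $b,\lambda_n$ by $b^*,\bar\lambda_n$ if necessary, we may therefore assume $\im f(x_0)<0<\im f(x_1)$.

Choose $g_2\in C(S^1)$ which omits $(-\infty,0]$ and equals $f$ on an open neighbourhood $V$ of $\{x_0,x_1\}$. Let $g_1=f$ on $\Gamma$ and $g_1=g_2$ off $\Gamma$. Then $g_1$ has no zeros and its winding number is $-1$. Let $\varphi_1+\varphi_2=1$ be a smooth partition of unity subordinate to the open sets $V\cup\Gamma$ and $V\cup(S^1\setminus\Gamma)$. Choose smooth $\zeta_1,\zeta_2$, equal to $1$ on the supports of $g_1-f$ and $g_2-g_1$ respectively, with $\zeta_1\varphi_1=\zeta_2\varphi_2=0$. Put
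\[
Z_1=\Phi(b)+T(\zeta_1)\Phi(T(g_1-f)),\qquad Z_2=Z_1+\Phi(T(g_2-g_1))T(\zeta_2).
\]

We need three facts about smooth $\varphi,\zeta$ and $c\in A$.
\begin{itemize}
\item $N^{\pm1/2}T(\varphi)N^{\mp1/2}$ lies in $A$ and has symbol $\varphi$. This holds for $\varphi=e^{imx}$, with norm at most $(|m|+1)^{1/2}$, and we sum the Fourier series. Consequently $Z_i$ has order one and symbol $g_i$.
\item $[\Phi(c),T(\varphi)]$ extends to a bounded operator on $\ell^2$, of norm at most $\|c\|\sum_m|m\hat\varphi(m)|$.
\item The matrix $R=T(\varphi)T(\zeta)-T(\varphi\zeta)$ has the rapidly decreasing entries $-\sum_{m<0}\hat\varphi(k-m)\hat\zeta(m-l)$. By the bounds on the rows and columns of $\Phi(c)$, both $R\Phi(c)$ and $\Phi(c)R$ are bounded on $\ell^2$.
\end{itemize}

The operator $N^{-1/2}(Z_1-\lambda_n)N^{-1/2}\in A$ has symbol $g_1$, hence index $1$. So there is $u_n\in\ell^2_+$ with $\ell^2$-norm one and $Z_1u_n=\lambda_nu_n$. Then
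\begin{align*}
(\Phi(b)-\lambda_n)T(\varphi_1)u_n&=[\Phi(b),T(\varphi_1)]u_n-T(\varphi_1)T(\zeta_1)\Phi(T(g_1-f))u_n,\\
(Z_2-\lambda_n)T(\varphi_2)u_n&=[Z_1,T(\varphi_2)]u_n+\Phi(T(g_2-g_1))T(\zeta_2)T(\varphi_2)u_n .
\end{align*}
By the last two facts, both right-hand sides are bounded sequences in $\ell^2$. Lemma~\ref{ray} for $Z_2$, with $t=|\lambda_n|$, gives $\|T(\varphi_2)u_n\|\to0$, so $\|T(\varphi_1)u_n\|\to1$. Since $B$ is maximal, $T(\varphi_1)u_n\in\dom B$, and the first identity proves the lemma.
\end{proof}

For the converse we let the symbol vary slowly with $k$, and localize as in the IMS formula \cite{CFKS}.

\begin{lem}\label{lift}
If $f$ does not cross the negative axis, it is the symbol of a complete derivation satisfying \eqref{crit}.
\end{lem}

\begin{proof}
\emph{Construction.} Sample the path of Lemma~\ref{topology} finely and approximate. This gives trigonometric polynomials $p_j\to f$ with
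\[
p_0=p_1=1,\qquad\delta_j:=\delta(p_j)>0,\qquad\|p_{j\pm1}-p_j\|_\infty\le\delta_j/8 .
\]
Terms with index $-1$ are omitted throughout. Let $B_j=\Phi(T(p_j))$, the band matrix with entries $(\min(k,l)+1)\hat p_j(k-l)$. Let $M_j=\sum_m(1+|m|)|\hat p_j(m)|$, and let $\varepsilon_j$ be given by Lemma~\ref{calculus} for $a_j=\Psi(T(p_j))$; it serves for $a_j^*$ as well. If $\psi(k)$ is a $\kappa$-Lipschitz function of $\log(k+1)$, then $(\min(k,l)+1)|\psi(k)-\psi(l)|\le\kappa|k-l|$, and therefore
\begin{equation}\label{comm}
\|[B_j,\psi]\|\le\kappa M_j,\qquad\|[T(p_j),\psi]\|\le\kappa M_j .
\end{equation}

Take $0=y_0<y_1<\cdots$ tending to infinity. For $y_j\le\log(k+1)\le y_{j+1}$ put
\[
\psi_j(k)=\cos\vartheta,\qquad\psi_{j+1}(k)=\sin\vartheta,\qquad\vartheta=\frac\pi2\cdot\frac{\log(k+1)-y_j}{y_{j+1}-y_j},
\]
and let the other $\psi_i(k)$ vanish. Then $\sum\psi_j^2=1$. Each $\psi_j$ is $\kappa_j$-Lipschitz in $\log(k+1)$, where $\kappa_j$ is $\pi/2$ divided by the shorter gap adjacent to $y_j$. Let $k_j$ be the least point of the support of $\psi_j$. We take the gaps so long that
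\[
\kappa_j(M_{j-1}+M_j+M_{j+1})\le2^{-j-2}\quad(j\ge0),\qquad
k_j\ge\max\big(j^2/\delta_j^2,\ 2\deg p_j,\ 4/\varepsilon_j\big)\quad(j\ge2).
\]
Define the matrix $Z=\sum_j\psi_j^2B_j$.

\emph{The symbol.} By telescoping, $Z=\Phi(b)$ with
\[
b=Z-UZU^*=\sum_j\psi_j^2T(p_j)+\sum_j\big(\psi_j(\K)^2-\psi_j(\K-1)^2\big)UB_jU^* .
\]
The terms of the second sum are finite matrices of norm at most $2\kappa_jM_j$. Together with \eqref{comm}, this shows that $b-\sum\psi_jT(p_j)\psi_j$ is compact. We have $\|\sum\psi_jX_j\psi_j\|\le\sup\|X_j\|$ for any operators $X_j$, so $\sum\psi_jT(p_j-f)\psi_j$ is compact. Also $\sum\psi_jT(f)\psi_j-T(f)$ is compact: for trigonometric polynomials this follows from $\sum\kappa_j<\infty$, and in general by continuity. Thus $b\in A$ and $q(b)=f$.

\emph{Completeness.} Let $\chi_n=\sum_{j\le n}\psi_j^2$, so that $d(\chi_n)=\sum_i\psi_i^2[B_i,\chi_n]$. The terms with $i=n,n+1$ have norm at most $2\kappa_nM_i$. For other $i$, the function $\chi_n$ equals a constant $c\in\{0,1\}$ on the support of $\psi_i$. Then $\psi_i[B_i,\chi_n]=[\psi_i,B_i](\chi_n-c)$ has norm at most $\kappa_iM_i$. Hence $d$ is complete.

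\emph{The resolvent.} We claim that for $t>0$ and $v\in c_{00}$ supported in $[k_j,\infty)$,
\begin{equation}\label{local}
\|(N+t)^{-1/2}(B_j+t)v\|\ge\tfrac12\delta_j\|(N+t)^{1/2}v\| .
\end{equation}
For $j=0,1$ this is clear, as $B_j=N$. For $j\ge2$ use \eqref{factor}. Since $k_j\ge2\deg p_j$, the result of applying it to $v$ does not change if $h_t(k)$ is replaced by $h_t(k)\min(1,2(k+1)/k_j)$. This function has increments at most $4/k_j\le\varepsilon_j$, because $0\le h_t(k)-h_t(k-1)\le1/(k+1)$. So Lemma~\ref{calculus} gives \eqref{local}.

For $u\in c_{00}$ we have $\psi_jZu=\psi_jB_ju+\sum_{i=j\pm1}\psi_i^2\psi_j(B_i-B_j)u$. By \eqref{comm},
\[
\psi_j(Z+t)u=(B_j+t)\psi_ju+\sum_{i=j\pm1}\psi_i^2(B_i-B_j)\psi_ju+e_j,\qquad\|e_j\|\le2^{-j}\|u\| .
\]
Apply $(N+t)^{-1/2}$, and use \eqref{local} for the first term and Proposition~\ref{form} for the sum. This gives
\[
t^{-1/2}\big(\|\psi_j(Z+t)u\|+2^{-j}\|u\|\big)\ge\tfrac14\delta_j\|(N+t)^{1/2}\psi_ju\|\ge\tfrac14\max(j,1)\|\psi_ju\| .
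\]
Let $\gamma=\big(\sum_j\max(j,1)^2\psi_j^2\big)^{1/2}$, so that $\gamma\ge1$ and $\gamma(k)\to\infty$. Taking the $\ell^2$-norm in $j$ we get
\[
\|(Z+t)u\|+2\|u\|\ge\tfrac14t^{1/2}\|\gamma u\| .
\]
By \eqref{comm}, $\Phi(b^*)$ differs from $\sum\psi_j^2\Phi(T(\bar p_j))$ by an operator of norm at most $1$. So it satisfies the same estimate with $3$ in place of $2$. By Proposition~\ref{nobc}, $c_{00}$ is a core for both $B$ and $B^*$. Therefore $B+t$ is invertible for large $t$, with a compact inverse of norm $O(t^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symbols}]
All statements are invariant under multiplication of $d$ by a constant of modulus one.

For (1) we may thus assume $\delta(f)>0$. Let $B'$ be $\Phi(b)$ on the domain $\{u\in\ell^2_+:\Phi(b)u\in\ell^2\}$. This domain contains $c_{00}$ and is invariant under $\cA$, and $[B',a]=d(a)$ on it. By Lemma~\ref{ray}, for large $t$ the operator $B'+t$ has a compact inverse of norm $O(1/t)$. In particular $B'$ is closed, and Lemma~\ref{suff} applies.

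In (2), sufficiency follows from Lemmas~\ref{topology} and~\ref{lift}. Conversely, let $d$ be complete and $\|(B-\lambda_n)^{-1}\|\to0$. Then $|\lambda_n|\to\infty$, since $\nu(B-\lambda_n)\le\|BE_0\|+|\lambda_n|$. After passing to a subsequence and rotating, we have $\lambda_n/|\lambda_n|\to-1$. By Lemma~\ref{cross}, $f$ does not cross the negative axis, so $f\in\overline\cG$.
\end{proof}

\begin{cor}\label{elliptic}
Let $d$ be complete, with a symbol $f$ that has no zeros, and let $\phi\colon\R\to\R$ be a continuous branch of $\arg f$. The conditions of Theorem~\ref{main} hold if $\sup\phi-\inf\phi<2\pi$. They fail if $\sup\phi-\inf\phi>2\pi$, and in particular if $f$ has nonzero winding number.
\end{cor}

\begin{proof}
In the first case $f\in\cG$. In the second case, for every $|\omega|=1$, a continuous argument of $\omega f$ takes values on both sides of an odd multiple of $\pi$. So $\omega f$ crosses the negative axis, and $f\notin\overline\cG$.
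\end{proof}

On the boundary of $\cG$ the symbol need not decide the question. The derivations with $B=N^{1/2}$ and $B=UN^{1/2}$ are both complete and have symbol $0$, and only the first satisfies \eqref{crit}.

\subsection{An incomplete derivation}
It is natural to ask whether (4) implies (1) in Theorem~\ref{main} for every derivation. It does not. The example is analogous to the pathological solutions of elliptic equations with continuous coefficients in \cite{JMV}.

\begin{prop}
There is a derivation with symbol $1$ which has a closed implementation with compact inverse in a representation of infinite multiplicity, but does not satisfy \eqref{crit}.
\end{prop}

\begin{proof}
For $j\ge1$ let $n_j=2^{4^j}$ and $s_j=\sum_{i\ge j}i^{-2}\ge1/j$, and let $\Lambda_j$ be the set of integers in $[n_j/4,n_j/2)$. The vector $v=\sum_jj^{-1}E_{n_j}$ lies in $\ell^2$ but not in $\ell^2_+$. For $m\in\Lambda_j$ put $z_m=\sum_{i\ge j}i^{-1}E_{n_i-m}$. All these vectors have disjoint supports, so
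\[
c=-\sum_j\sum_{m\in\Lambda_j}\frac4{js_j}\,|E_{n_j-m}\rangle\langle z_m|
\]
has the singular values $4/(j\sqrt{s_j})\le4/\sqrt j$, each with finite multiplicity. Thus $c$ is compact.

For $m\in\Lambda_j$, the inner product $\langle z_m,(U^*)^{m'}v\rangle$ is the sum of $1/(il)$ over the pairs $l\ge i\ge j$ with $m'=m+n_l-n_i$. Hence
\[
\Phi(c)v=-\sum_{j\le i\le l}\frac{n_j}{js_j\,il}\,E_{n_j+n_l-n_i}.
\]
The terms with $i=l$ add up to $-\K v$. For fixed $l$ there are at most $l^2$ other terms, with coefficients of modulus at most $n_{l-1}=n_l^{1/4}$ and indices at least $n_l/2$. Their sum converges in $\ell^2_-$. As $\Phi(I)=N$, we conclude that $\Phi(I+c)v\in\ell^2_-$.

Now take $b=I+c^*$. By Lemma~\ref{ray}, for every large $t$ there is $v_t\in\ell^2_+$ with $(\Phi(b^*)+t)v_t=(\Phi(b^*)+t)v$. Then $v-v_t$ is a nonzero element of $\ker(B^*+t)$. So $\sigma(B)$ contains a half-line, and $B$ does not have compact resolvent. On the other hand the symbol is $1\in\cG$, and Theorem~\ref{symbols}(1) applies.
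\end{proof}

\appendix
\section{Operators with compact parametrices}\label{app}

Let $D$ be a closed, densely defined operator from $H_1$ to $H_2$. The map $(I+D^*D)^{-1/2}$ is unitary from $H_1$ onto $\dom D$ with the graph norm. Hence $D$ has compact parametrices exactly when $\dom D$ and $\dom D^*$ embed compactly in $H_1$ and $H_2$. Such a $D$ is Fredholm, compare \cite[Appendix A]{KMRSW}. Every bounded operator $Y\colon H_1\to H_2$ is then compact on $\dom D$, so $D+Y$ has compact parametrices and the same index as $D$.

The operator $D$ is invertible if and only if $\nu(D)$ and $\nu(D^*)$ are both positive, and then both equal $\|D^{-1}\|^{-1}$. If $D$ is Fredholm of index zero and not invertible, both vanish. Thus $\nu(D)=\nu(D^*)$ whenever $D$ is Fredholm of index zero.

\begin{prop}\label{pencil}
Let $S$ be an operator from $L_1$ to $L_2$ with compact parametrices and index zero, let $W\colon L_1\to L_2$ be bounded, and let $\dim L_1=\infty$. Then there are $\lambda_n\to\infty$ such that the sequence $\nu(S+\lambda_nW)=\nu(S^*+\bar\lambda_nW^*)$ is bounded.
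\end{prop}

\begin{proof}
Every $S+\lambda W$ has index zero, which gives the equality. Suppose that $\nu(S+\lambda W)\to\infty$ as $\lambda\to\infty$. Then $F(\lambda)=(S+\lambda W)^{-1}$ exists for large $|\lambda|$, is holomorphic with compact values, and tends to zero in norm. By the Laurent expansion at infinity, $\lambda F(\lambda)$ converges in norm to a compact operator $F_1$. For $\xi\in\dom S$,
\[
\xi=F(\lambda)S\xi+\lambda F(\lambda)W\xi\longrightarrow F_1W\xi .
\]
So the identity of $L_1$ is compact, a contradiction.
\end{proof}

\end{document}
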